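\documentclass[12pt]{amsart}
\usepackage[a4paper,scale=.781,centering]{geometry}
\usepackage{mathrsfs,amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[A short proof of an invariance principle for local times]
{A short proof of the invariance principle for regenerative local times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a sequence of discrete-time regenerative processes approximate a process
$\X$ that regenerates at a regular and instantaneous state $x$.
Mijatovi\'c and Uribe Bravo proved that, if the endpoints of the excursion
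straddling each fixed time converge in probability, then so does the rescaled
number of visits to $x$, the limit being the local time of $\X$.
We give a short proof of their theorem by applying Wald's identities to the
number of long excursions begun before a fixed time.
The proof requires no limit theorem for inverse local times, and it shows
that the convergence also holds in mean square, uniformly on compact sets.
\end{abstract}

\maketitle

\section{Introduction}

Local time plays for a continuous-time process the role that the number of
visits to a state plays for a Markov chain. When chains approximate a process,
one therefore hopes that their visit counts approximate its local time.
For random walks, results of this kind go back to Borodin \cite{Bo81,Bo84} and
Perkins \cite{Pe82}. Walks reflected at their running extremum were treated by
Duquesne and Le~Gall \cite{DLG02} and by Chaumont and Doney \cite{CD10}, and
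chains on electrical networks by Noda \cite{No24}. Related limit theorems
concern regenerative sets \cite{FFM85} and the paths of regenerative processes
\cite{LS14}.

Convergence of paths does not suffice, as an example shows. If $S$ is a simple
symmetric random walk, then $S_k$ and $S_k+\frac12\mathbf{1}_{\{k\geq1\}}$ have
the same Brownian scaling limit, although the second sequence never comes back
to zero. Mijatovi\'c and Uribe Bravo \cite[Thm~1]{MUB19} (see also
\cite{MUB22}) showed that, for regenerative processes, it is enough to add the
convergence of the last visit before, and the first visit after, each fixed
time. Their criterion has since been applied to critical branching processes
with immigration in \cite{MPUB25}. The purpose of this note is to give it an
elementary proof.

\subsection{Statement of the main result}

We work in the setting of \cite{MUB19}. The process $\X$ is \cadlag, takes
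values in a Polish space, starts at $x$ and is regenerative at $x$. The state
$x$ is regular and instantaneous, so that $\X$ is found both at $x$ and away
from $x$ at arbitrarily small positive times. Put $\Z=\{s\geq0:\X_s=x\}$. The
\emph{excursion intervals} of $\X$ are the connected components of
$[0,\infty)\setminus\overline{\Z}$. One of them may be unbounded, so we let
lengths take values in $(0,\infty]$ and write $S_l=(l,\infty]$.

Let $L$ be a local time of $\X$ at $x$, with any normalization. It is
continuous and non-decreasing, with $L_0=0$. Let $\tau$ be its
right-continuous inverse, so that
\begin{equation}\label{eq:inverse}
L_t=\inf\{u\geq0:\tau_u>t\}.
\end{equation}
We use only the following standard facts about $L$, for which see
\cite[Ch.~IV]{Be96} or \cite[Ch.~22]{Ka02}.
\begin{enumerate}
\item[(a)] The process $\tau$ is a subordinator, possibly killed. That is,
$\tau_u=bu+\sum_{v\leq u}\Delta_v$, where $b\geq0$ and $(\Delta_v)$ is a
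Poisson point process on $(0,\infty]$. Its intensity $\mu$, the L\'evy measure
of $\tau$, is finite on $S_\eps$ for each $\eps>0$.
\item[(b)] The excursion intervals of $\X$ are the non-empty intervals
$(\tau_{v-},\tau_v)$.
\item[(c)] We have $\mu(S_\eps)\to\infty$ as $\eps\downarrow0$, because $x$ is
regular and instantaneous.
\end{enumerate}

For each $n\geq1$, let $\X^n$ be a process indexed by $\{0,1/n,2/n,\dots\}$
that starts at $x$ and is regenerative at $x$. We view it as a \cadlag\ step
function when speaking of Skorohod space. Its set of visits is
\[
\Z^n=\{k/n:\X^n_{k/n}=x\},
\qquad\text{and}\qquad
L^n_t=\#\bigl(\Z^n\cap[0,t]\bigr)
\]
is its local time. Its excursion intervals are the components of
$[0,\infty)\setminus\Z^n$. By regeneration, their successive lengths
$\Delta^n_1,\Delta^n_2,\dots$ are independent with a common law $\mu_n$ on
$(0,\infty]$. (As usual, $\Delta$ and $\Delta^n$ are continued independently
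after an infinite value, on an enlarged probability space if necessary.)
Finally, set
\[
g_t=\sup\bigl(\Z\cap[0,t]\bigr)
\qquad\text{and}\qquad
d_t=\inf\bigl(\Z\cap(t,\infty)\bigr),
\]
and define $g^n_t$ and $d^n_t$ from $\Z^n$ in the same way. These are random
elements of $[0,\infty]$, with $\inf\emptyset=\infty$.

\begin{theorem}\label{thm:main}
Suppose that $g^n_t\to g_t$ and $d^n_t\to d_t$ in probability for each $t>0$.
Choose $l>0$ with $\mu(\{l\})=0$ and $\mu(S_l)>0$. Then
\begin{equation}\label{eq:an}
a_n=\mu(S_l)/\mu_n(S_l)
\end{equation}
is finite for all large $n$, and
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\E\Bigl(\sup_{s\leq t}\bigl|L^n_s/a_n-L_s\bigr|^2\Bigr)=0
\qquad\text{for every }t>0.
\end{equation}
In particular, if also $\X^n\to\X$ in probability in Skorohod space, then
$(\X^n,L^n/a_n)\to(\X,L)$ in probability.
When $\mu(\{\infty\})=0$, these conclusions remain true with $(l,\infty)$ in
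place of $S_l$ in \eqref{eq:an}.
\end{theorem}

The convergence in probability is Theorem~1 of \cite{MUB19}, where the
condition $\mu(S_l)>0$ is implicit in the division by $a_n$. The mean-square
statement \eqref{eq:main} is a by-product of our proof. In \cite{MUB19} the
set $S_l$ is written $(l,\infty)$. The last assertion of
Theorem~\ref{thm:main} covers this reading when $\tau$ is not killed, even if
the $\X^n$ are transient. When $\tau$ is killed, infinite excursions have to
be counted, as we explain in Section~\ref{sec:remarks}.

\subsection{Relation to earlier proofs}

The proof in \cite[\S3]{MUB19} goes through inverse local times. It first
establishes the convergence of the lengths of long excursions and the vague
convergence of $a_n\mu_n$. The large jumps of inverse local time are then
shown to converge in probability, using the nested arrays of Greenwood and
Pitman \cite{GP80} and a variance computation. Small jumps and drift are
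controlled by a separate weak limit theorem, which rests on Laplace transform
identities, Aldous's tightness criterion and an identification of
subsequential limits. The result follows by inversion in Skorohod space.

We compare $L^n_t$ and $L_t$ directly, through the number of long excursions
begun by time $t$. Recovering local time from such counts is a classical idea,
due to L\'evy for Brownian motion; see \cite{GP80,FT83} and
\cite[Ch.~IV]{Be96} for the general case. Nor is it new to use a count as the
link between a discrete and a continuous local time. This is done with ladder
heights in the proofs of \cite[Thm~2.2.1]{DLG02} and \cite[Thm~2]{CD10}, and
with excursion lengths in \cite[Lemma~2]{MUB19}. However, \cite{CD10} also
needs the weak convergence of inverse local time, both to identify the
normalization and to bound the discrete local time.

What makes that step unnecessary is that only boundedly many long excursions
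can begin in $[0,t]$. Their number therefore converges in mean, and Wald's
first identity turns this into the convergence of $\E L^n_t/a_n$. This gives
the normalization and the required bound at once. Wald's second identity then
controls the fluctuations. Since we never add up excursion lengths, the small
jumps and the drift of $\tau$ need no treatment.

\subsection{Organization of the paper}

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:remarks} comments on the normalization and on the hypotheses.

\section{Proof of the invariance principle}\label{sec:proof}

The proof has two components. Lemma~\ref{lem:wald} compares the local time of
a single process with its number of long excursions, and uses only
regeneration. Lemma~\ref{lem:count} shows that these numbers converge, and is
where the hypothesis on endpoints enters.

Fix $t>0$. For $\eps>0$, let $N_\eps$ be the number of excursion intervals
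$(g,d)$ of $\X$ with $g\leq t$ and $d-g>\eps$. Let $N^n_\eps$ be the same
count for $\X^n$. The left endpoints of the counted intervals lie in $[0,t]$
and are more than $\eps$ apart, so
\begin{equation}\label{eq:bound}
N_\eps\leq 1+t/\eps\qquad\text{and}\qquad N^n_\eps\leq 1+t/\eps.
\end{equation}
We write $\norm{Y}=(\E Y^2)^{1/2}$.

\begin{lemma}[Wald's identities]\label{lem:wald}
For every $\eps>0$,
\[
\E N_\eps=\mu(S_\eps)\,\E L_t
\qquad\text{and}\qquad
\norm{N_\eps-\mu(S_\eps)L_t}\leq\sqrt{\E N_\eps}.
\]
The same relations hold for $N^n_\eps$, $\mu_n$ and $L^n_t$.
\end{lemma}

\begin{proof}
Let $m=\mu(S_\eps)$. By (a), $P_u=\#\{v\leq u:\Delta_v>\eps\}$ is a Poisson
process of rate $m$ in the right-continuous filtration generated by $\Delta$.
Thus $M_u=P_u-mu$ and $M_u^2-mu$ are martingales. By \eqref{eq:inverse}, $L_t$
is a stopping time of this filtration, and $\tau_{v-}\leq t$ if and only if
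$v\leq L_t$. Hence $N_\eps=P_{L_t}$ by (b). Optional stopping at
$T=L_t\wedge k$ gives
\[
\E P_T=m\,\E T\qquad\text{and}\qquad \E M_T^2\leq m\,\E T.
\]
Let $k\to\infty$, using monotone convergence in the first relation and Fatou's
lemma in the second.

For $\X^n$, take $m=\mu_n(S_\eps)$ and $P_j=\#\{i\leq j:\Delta^n_i>\eps\}$.
Now $M_j=P_j-mj$ and $M_j^2-m(1-m)j$ are martingales,
$L^n_t=\min\{j:\Delta^n_1+\dots+\Delta^n_j>t\}$ is a stopping time, and
$N^n_\eps=P_{L^n_t}$. The same argument applies.
\end{proof}

\begin{lemma}\label{lem:count}
Under the hypothesis of Theorem~\ref{thm:main}, if $\mu(\{\eps\})=0$ then
$\norm{N^n_\eps-N_\eps}\to0$.
\end{lemma}

\begin{proof}
For $s>0$, let $I_s$ be the indicator of the event
\[
\{s<d_t\ \text{ and }\ s-g_s<\eps<d_s-g_s\},
\]
and define $I^n_s$ likewise for $\X^n$. Apart from the countably many
endpoints of excursion intervals, each $s>0$ either satisfies $g_s=d_s$ or
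lies in an excursion interval, which is then $(g_s,d_s)$. Also, an excursion
interval $(g,d)$ lies to the left of $d_t$ if $g\leq t$, and to its right
otherwise. So, up to a countable set, $\{s:I_s=1\}$ is the union of the initial
segments $(g,g+\eps)$ of the intervals counted by $N_\eps$. The same is true
for $\X^n$, and therefore
\[
\eps N_\eps=\int_0^{t+\eps}I_s\,ds
\qquad\text{and}\qquad
\eps N^n_\eps=\int_0^{t+\eps}I^n_s\,ds.
\]

Almost surely, no excursion interval of $\X$ has length $\eps$, and then
\[
s\neq d_t,\qquad s-g_s\neq\eps,\qquad d_s-g_s\neq\eps
\]
for all but countably many $s$. By Fubini's theorem, for almost every $s$
these three relations hold almost surely. For such $s$, the convergence in
probability of $(g^n_s,d^n_s,d^n_t)$ to $(g_s,d_s,d_t)$ implies that
$\p(I^n_s\neq I_s)\to0$. By bounded convergence,
\[
\eps\,\E|N^n_\eps-N_\eps|\leq\int_0^{t+\eps}\p(I^n_s\neq I_s)\,ds\to0,
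\]
and \eqref{eq:bound} turns this into convergence in mean square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $L_t>0$ by \eqref{eq:inverse}, since $\tau_{0+}=0$. Moreover
$\norm{L_t}<\infty$, by \eqref{eq:bound} and Lemma~\ref{lem:wald} with
$\eps=l$. Clearly $1\leq L^n_t\leq nt+1$.

\begin{description}
\item[Convergence of means]
If $\mu(\{\eps\})=0$, the two lemmas give
\begin{equation}\label{eq:means}
\mu_n(S_\eps)\,\E L^n_t=\E N^n_\eps\to\E N_\eps=\mu(S_\eps)\,\E L_t.
\end{equation}
The choice $\eps=l$ shows that $\mu_n(S_l)>0$ for large $n$, and that
\begin{equation}\label{eq:normalization}
\E L^n_t/a_n\to\E L_t.
\end{equation}

\item[Convergence at a fixed time]
Let $\eps\leq l$ satisfy $\mu(\{\eps\})=0$. Dividing the inequality of
Lemma~\ref{lem:wald} by $\E N_\eps=\mu(S_\eps)\E L_t>0$, we get
\[
\norm{\frac{N_\eps}{\E N_\eps}-\frac{L_t}{\E L_t}}
\leq\frac1{\sqrt{\E N_\eps}},
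\]
and likewise for $\X^n$ when $n$ is large. Hence
\[
\norm{\frac{L^n_t}{\E L^n_t}-\frac{L_t}{\E L_t}}
\leq\frac1{\sqrt{\E N^n_\eps}}
+\norm{\frac{N^n_\eps}{\E N^n_\eps}-\frac{N_\eps}{\E N_\eps}}
+\frac1{\sqrt{\E N_\eps}}.
\]
By Lemma~\ref{lem:count}, the right-hand side tends to
$2/\sqrt{\mu(S_\eps)\E L_t}$ as $n\to\infty$. By (c), this limit can be made
arbitrarily small, since $\mu$ has only countably many atoms. The left-hand
side does not depend on $\eps$, so it tends to zero. Together with
\eqref{eq:normalization}, this proves that $\norm{L^n_t/a_n-L_t}\to0$ for
every $t>0$.

\item[Uniform convergence]
We use P\'olya's argument for monotone functions. Let $t_i=it/k$. Since $L^n$
and $L$ are non-decreasing and $L^n_0\geq0=L_0$,
\[
\sup_{s\leq t}|L^n_s/a_n-L_s|
\leq\sum_{i=1}^k|L^n_{t_i}/a_n-L_{t_i}|
+\max_{1\leq i\leq k}(L_{t_i}-L_{t_{i-1}}).
\]
For fixed $k$, the sum tends to zero in mean square as $n\to\infty$. The
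maximum does so as $k\to\infty$, because $L$ is continuous and the maximum is
at most $L_t$. This proves \eqref{eq:main}.

The joint convergence follows. It holds both in the product topology and in
the Skorohod space of pairs, since time changes that tend to the identity
preserve locally uniform convergence to the continuous function $L$.

\item[The interval $(l,\infty)$]
By \eqref{eq:means} and \eqref{eq:normalization}, $a_n\mu_n(S_r)\to\mu(S_r)$
whenever $\mu(\{r\})=0$. Letting $r\to\infty$ gives
$\limsup_n a_n\mu_n(\{\infty\})\leq\mu(\{\infty\})$. If $\mu(\{\infty\})=0$,
it follows that $a_n\mu_n((l,\infty))\to\mu((l,\infty))$, so the two
normalizing sequences are asymptotically equivalent.\qedhere
\end{description}
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our first remark is that \eqref{eq:normalization} expresses the normalization
in terms of one-dimensional distributions. For any $t>0$,
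\[
a_n\sim\frac1{\E L_t}\sum_{0\leq k\leq nt}\p(\X^n_{k/n}=x).
\]
This is convenient when return probabilities are easier to estimate than the
tail of the first return time.

Second, the proof handles $\X^n$ and $\X$ in the same way. It therefore
applies equally when each $\X^n$ is a continuous-time process of the same
kind as $\X$, with $L^n$ a local time at $x$ and $\mu_n$ the L\'evy measure of
its inverse.

Our last remark concerns the point $\infty$ in $S_l$. Consider any instance of
Theorem~\ref{thm:main} with $\mu(\{\infty\})>0$, such as nearest-neighbour
walks approximating a Brownian motion with non-zero drift. Modify $\X^n$ by
sending it back to $x$, to start afresh, whenever an excursion has lasted for
time $n$. The new process is regenerative and agrees with the old one on
$[0,n)$, so the hypotheses still hold, but now $\mu_n(\{\infty\})=0$.
Replacing $S_l$ by $(l,\infty)$ would multiply $a_n$ by the constant
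$\mu((l,\infty))/\mu(S_l)<1$, and the limit would no longer be $L$. Thus the
condition $\mu(\{\infty\})=0$ in the last assertion of
Theorem~\ref{thm:main} cannot be dropped.

\begin{thebibliography}{MPUB25}

\bibitem[Ber96]{Be96}
J.~Bertoin, \emph{L\'evy processes}, Cambridge Tracts in Mathematics,
vol.~121, Cambridge University Press, 1996.

\bibitem[Bor81]{Bo81}
A.~N. Borodin, \emph{On the asymptotic behavior of local times of recurrent
random walks with finite variance}, Teor. Veroyatnost. i Primenen.
\textbf{26} (1981), 769--783.

\bibitem[Bor84]{Bo84}
A.~N. Borodin, \emph{Asymptotic behavior of local times of recurrent random
walks with infinite variance}, Teor. Veroyatnost. i Primenen. \textbf{29}
(1984), 312--326.

\bibitem[CD10]{CD10}
L.~Chaumont and R.~A. Doney, \emph{Invariance principles for local times at
the maximum of random walks and L\'evy processes}, Ann. Probab. \textbf{38}
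(2010), 1368--1389.

\bibitem[DLG02]{DLG02}
T.~Duquesne and J.-F. Le~Gall, \emph{Random trees, L\'evy processes and
spatial branching processes}, Ast\'erisque \textbf{281} (2002).

\bibitem[FFM85]{FFM85}
P.~J. Fitzsimmons, B.~Fristedt, and B.~Maisonneuve, \emph{Intersections and
limits of regenerative sets}, Z. Wahrsch. Verw. Gebiete \textbf{70} (1985),
157--173.

\bibitem[FT83]{FT83}
B.~Fristedt and S.~J. Taylor, \emph{Constructions of local time for a Markov
process}, Z. Wahrsch. Verw. Gebiete \textbf{62} (1983), 73--112.

\bibitem[GP80]{GP80}
P.~Greenwood and J.~Pitman, \emph{Construction of local time and Poisson point
processes from nested arrays}, J. London Math. Soc. (2) \textbf{22} (1980),
182--192.

\bibitem[Kal02]{Ka02}
O.~Kallenberg, \emph{Foundations of modern probability}, second ed.,
Springer, New York, 2002.

\bibitem[LS14]{LS14}
A.~Lambert and F.~Simatos, \emph{The weak convergence of regenerative
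processes using some excursion path decompositions}, Ann. Inst. Henri
Poincar\'e Probab. Stat. \textbf{50} (2014), 492--511.

\bibitem[MPUB25]{MPUB25}
A.~Mijatovi\'c, B.~Povar, and G.~Uribe~Bravo, \emph{Critical branching
processes with immigration: scaling limits of local extinction sets},
arXiv:2503.20923, 2025.

\bibitem[MUB19]{MUB19}
A.~Mijatovi\'c and G.~Uribe~Bravo, \emph{Invariance principles for local times
in regenerative settings}, arXiv:1910.09501, October 2019. Our description of
the original proof, and its numbering, refer to this version.

\bibitem[MUB22]{MUB22}
A.~Mijatovi\'c and G.~Uribe~Bravo, \emph{Limit theorems for local times and
applications to SDEs with jumps}, Stochastic Process. Appl. \textbf{153}
(2022), 39--56.

\bibitem[Nod24]{No24}
R.~Noda, \emph{Scaling limits of discrete-time Markov chains and their local
times on electrical networks}, arXiv:2405.01871, 2024.

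\bibitem[Per82]{Pe82}
E.~Perkins, \emph{Weak invariance principles for local time}, Z. Wahrsch.
Verw. Gebiete \textbf{60} (1982), 437--451.

\end{thebibliography}

\end{document}
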